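\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\e}{\varepsilon}
\newcommand{\m}{\setminus}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Diff}{Diff}

\begin{document}

\title{Real polynomial maps with inequivalent Milnor fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Milnor fibrations in a tube and on a sphere of a real
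polynomial map need not be equivalent. This disproves the Equivalence
Conjecture of Ara\'ujo dos Santos, Ribeiro and Tib\u ar. For isolated
singularities $\R^m\to\R^2$, $m\ge3$, we prove that the conjecture holds
if $m\le 5$ and fails for every $m\ge 6$.
\end{abstract}

\maketitle

\section{Introduction}

A holomorphic function germ $f$ defines two fibrations over the circle.
One is given by $f/|f|$ on a small sphere, the other by $f$ on a thin tube
around the zero locus \cite{Mi}, \cite{Le}. They are equivalent, because
Milnor found a vector field which pushes the tube out to the sphere and
keeps $f/|f|$ constant.

Let now $G:(\R^m,0)\to(\R^p,0)$, $m>p\ge2$, be a non-constant analytic
germ and let $V:=G^{-1}(0)$. We assume throughout that $\dim V>0$ and
$\Sing G\subset V$. The two fibrations exist under the following
conditions on the germs of the Milnor sets (Definition \ref{d:M}), see
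\cite{ACT1} and, for spheres of large radius, \cite{ACT2}:

\medskip
\noindent (i). $\overline{M(G)\m V}\cap V\subset\{0\}$,

\noindent (ii). $M(G/\|G\|)$ is empty.
\medskip

\noindent
For an isolated singularity, (i) is automatic, and (ii) holds exactly when
$G/\|G\|$ is a smooth fibration on all small spheres.

The \emph{Equivalence Conjecture} \cite[Conjecture 4.4]{ART}, see also
\cite[Conjecture 3.4]{AR}, predicts that the two fibrations are equivalent
whenever both exist. Equivalence has been proved for quasi-homogeneous maps
\cite{Ar}, for classes of functions $f\bar g$ \cite{PS}, \cite{Ok}, and
under several conditions which produce a vector field like Milnor's
\cite{ART}, \cite{AR}. We show that the conjecture is false, already for
isolated singularities.

\begin{thm}\label{t:main}
For every $m\ge6$ there is a polynomial map $G:(\R^m,0)\to(\R^2,0)$ with an
isolated singularity, satisfying {\rm(i)} and {\rm(ii)}, whose sphere
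fibration is trivial and whose tube fibration is not. For $m\ge7$ the tube
fibration is not even topologically trivial.
\end{thm}

The bound $m\ge6$ is sharp, and no homotopy invariant distinguishes the two
fibrations:

\begin{thm}\label{t:pos}
If $G$ satisfies {\rm(i)} and {\rm(ii)}, then its two fibrations have
diffeomorphic fibres and are fibre homotopy equivalent. They are equivalent
in each of the following cases:
\begin{enumerate}
\item[(a)] $m-p\le2$;
\item[(b)] $(m,p)=(5,2)$;
\item[(c)] $p=2$, $m\ge7$, and the fibre is simply connected.
\end{enumerate}
\end{thm}

Our starting point is the method of Ara\'ujo dos Santos, Chen and Tib\u ar
\cite[\S4]{ACT2}. They control the Milnor sets by radial and polar actions,
and they use the fact that multiplying $G$ by a positive function does not
change $M(G/\|G\|)$. We take a radial and polar homogeneous map $G_0$ and
multiply it by a polynomial $q$ which is positive outside the origin. The
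sphere fibration stays the same. We choose $q$ so that the Euler vector
field still increases $\|qG_0\|$ outside two thin horns, and in these horns
we insert a prescribed pseudo-isotopy of the page. This changes the
monodromy of the tube (Theorem \ref{t:real}). Conversely, pseudo-isotopies
are the only possible difference between the two fibrations
(Theorem \ref{t:compare}). The non-trivial pseudo-isotopies that we need are
due to Hatcher and Wagoner \cite{HW} and, for $m=6$, to Budney and Gabai
\cite{BG1}, \cite{BG2}.

We must point out a conflict with the literature. In \cite{CSS} and
\cite{CM} it is asserted that, when the tube fibration exists, condition
(ii) (called $d$-regularity there) always yields a Milnor vector field, and
hence the equivalence. Theorem \ref{t:main} contradicts this. The assertion
about the vector field already fails for the following map, which can be
checked by hand.

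\begin{exam}\label{e:intro}
Let $\rho=x^2+y^2+w^2$ and let $G:\R^3\to\R^2$ be given by
\[
G(x,y,w)=\Big(\frac{y^2}{3}-\frac{x^2y\rho}{2}+\frac{x^4\rho^2}{5}
+\frac{x^6}{7}-\frac{x^3\rho^4}{2}+\rho^8\Big)\cdot(x,y).
\]
By Proposition \ref{p:nofield}, $G$ has an isolated singularity and
satisfies (i) and (ii), but has no Milnor vector field.
\end{exam}

\section{Fibrations in tubes and on spheres}

\subsection{Milnor sets and the two fibrations}\label{ss:two}

We write $r$ for the Euclidean distance to the origin, and $\rho:=r^2$,
$s:=\|G\|$, $\omega:=G/\|G\|$. The map $\omega$ is a submersion outside
$V$. Its fibres are denoted by $X_\omega$.

\begin{defn}[\cite{ACT1}, \cite{ACT2}]\label{d:M}
The \emph{Milnor set} $M(G)$ is the critical locus of $(G,\rho)$. The set
$M(G/\|G\|)$ is the critical locus of $(\omega,\rho)$ in the complement of
$V$.
\end{defn}

Assume (i) and (ii). For $0<\delta\ll\e\ll1$ we set
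\[
W:=\{r\le\e,\ s\ge\delta\},\qquad T:=\{r\le\e,\ s=\delta\},\qquad
E:=\{r=\e,\ s\ge\delta\}.
\]
Then $W$ is a compact manifold with two faces $T$ and $E$, which meet along
the corner $\partial T=\partial E$. The map $\omega$ is a submersion on
$W$, on both faces and on the corner. By Ehresmann's theorem all four are
bundles over $S^{p-1}$.

\begin{defn}
The \emph{tube fibration} and the \emph{sphere fibration} of $G$ are
\[
\omega:T\m\partial T\to S^{p-1}\qquad\text{and}\qquad
\omega:S^{m-1}_\e\m V\to S^{p-1}.
\]
Two fibrations are \emph{equivalent} if some diffeomorphism of their total
spaces commutes with the projections.
\end{defn}

By (i), $G$ is a proper submersion from $S_\e^{m-1}\cap\{0<s\le\delta\}$
onto a punctured ball. This set is therefore a fibrewise collar
$\partial E\times(0,\delta]$, and the sphere fibration is equivalent to
$E\m\partial E$. Some authors compare the compact bundles $T$ and $E$
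instead. Our results hold in both conventions, since we prove equivalence
for the compact bundles and inequivalence for the open ones.

A \emph{Milnor vector field} \cite{ART} is a vector field $Y$ on the
complement of $V$ in a small ball, tangent to all the $X_\omega$, with
$Yr>0$ and $Ys>0$.

\subsection{Pseudo-isotopies}

A \emph{pseudo-isotopy} of a manifold $F$ is a diffeomorphism $\alpha$ of
$F\times[0,1]$ which is the identity on $F\times\{0\}$ and outside
$C\times[0,1]$, for some compact set $C$ in the interior of $F$. These form
a topological group $\cC(F)$. The restriction of $\alpha$ to $F\times\{1\}$
is its \emph{end} $\partial\alpha$, and one says that $\partial\alpha$ is
\emph{pseudo-isotopic to the identity}. Following Cerf \cite{Ce}, we shall
encode $\alpha$ by a function without critical points.

\section{Comparing the two fibrations. General results}

\subsection{Maps without a Milnor vector field}

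\begin{pro}\label{p:nofield}
For all $m>p\ge2$ there is a polynomial map $(\R^m,0)\to(\R^p,0)$ with an
isolated singularity which satisfies {\rm(i)} and {\rm(ii)} and has no
Milnor vector field.
\end{pro}

\begin{proof}
Use coordinates $z=(x,y)\in\R\times\R^{p-1}$ and $w\in\R^{m-p}$. Treating
$\rho$ first as an independent variable, put
\[
J(z,\rho):=\|y-x^2\rho\, e_1\|^2+(x^3-\rho^4)^2,\qquad
q(z,\rho):=\int_0^1J(\lambda z,\rho)\,d\lambda .
\]
Let $G:=q(z,\rho)\,z$ with $\rho=\|z\|^2+\|w\|^2$. For $(m,p)=(3,2)$ this is
Example \ref{e:intro}. As $J(0,\rho)=\rho^8$, we have $q>0$ outside the
origin. Hence $V=\{z=0\}$, the map $G$ is a submersion along $V\m\{0\}$,
and $\omega=z/\|z\|$. This gives (i) and (ii).

On $X_\omega$ we have coordinates $(t,w)$, where $z=t\omega$ and $t>0$. From
$s=\int_0^tJ(t'\omega,\rho)\,dt'$ we get, on $X_\omega$,
\begin{equation}\label{eq:ds}
ds=J\,dt+t\,q_\rho\,d\rho,\qquad
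q_\rho=-\tfrac12x^2y_1+\tfrac25x^4\rho-2x^3\rho^3+8\rho^7 .
\end{equation}
The function $J$ vanishes exactly where $\rho=a^3$, $x=a^4$ and
$y=a^{11}e_1$ for some $a>0$. Such points exist for all small $a$, because
$a^3>a^8+a^{22}$. At these points
\[
q_\rho=-\tfrac1{10}a^{19}+6a^{21}<0 .
\]
So $ds$ is there a negative multiple of $d\rho$ on $X_\omega$, which
excludes a Milnor vector field.

It remains to see that the form \eqref{eq:ds} has no zero near the origin.
Where $w\ne0$, the forms $dt$ and $d\rho$ are independent, and we have just
seen that $J$ and $q_\rho$ do not vanish together. Where $w=0$, we have
$\rho=t^2$ and $ds=(J+2\rho q_\rho)\,dt$. Give $x$ weight $1$ and $y$ weight
$3$. Then $J+2\rho q_\rho$ equals $\|y\|^2+x^6$ plus terms of weight at
least $7$, so it is positive for small $z\ne0$.
\end{proof}

\subsection{The two fibrations differ by pseudo-isotopies}

Milnor's curve selection argument does apply to one $X_\omega$ at a time,
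and it shows that the fibres agree, compare \cite[\S4]{ART}. It also has
the following consequence for the bundles.

\begin{thm}\label{t:compare}
Assume {\rm(i)} and {\rm(ii)}. Then $T$ and $E$ have the same fibre $F$ and
are fibre homotopy equivalent. They have clutching maps
$c_T,c_E:S^{p-2}\to\Diff(F)$ such that
$c_E(e)=c_T(e)\circ\partial\alpha(e)$ for some continuous map
$\alpha:S^{p-2}\to\cC(F)$.
\end{thm}

\begin{proof}
Fix $\omega_0\in S^{p-1}$. The restrictions of $dr$ and $ds$ to
$X_{\omega_0}$ have no zeros, by (ii) and because $\Sing G\subset V$. If
they were negatively proportional at points arbitrarily close to the
origin, the Curve Selection Lemma would give an analytic arc of such points
in $X_{\omega_0}$ issuing from $0$. This is impossible, since both $r$ and
$s$ increase along such an arc. So for small $\e$ the fibre $W_0$ of $W$
over $\omega_0$ carries a vector field $Y$ with $Yr>0$ and $Ys>0$.

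Near the corner, $(\omega,r,s)$ is a proper submersion. Hence a
neighbourhood of the corner in $W$ is, over $S^{p-1}$, a product
$\partial T\times[0,\eta)^2$ whose last two coordinates are $\e-r$ and
$s-\delta$. By a partition of unity we arrange that
$Y=\partial_r+\partial_s$ near the corner. We trivialise $W$ over the two
hemispheres, respecting the faces and this product. The clutching
diffeomorphisms $c(e)$ of $W_0$, $e\in S^{p-2}$, then preserve $Y$ near the
corner.

Let $F:=T\cap W_0$. Every trajectory of $Y$ runs from $F$ to $E\cap W_0$,
and this identifies the two fibres. Parametrising the trajectories by
$[0,1]$, proportionally to time, we identify $W_0$ minus its corner with
$(F\m\partial F)\times[0,1]$. In these coordinates $c(e)$ restricts to
$c_T(e)$ and $c_E(e)$ at the two ends, and it equals $c_T(e)\times\id$
outside a compact set. Thus $\alpha(e):=(c_T(e)\times\id)^{-1}\circ c(e)$
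has the required property.

Finally, the inclusions of $T$ and $E$ in $W$ are homotopy equivalences on
the fibres. By Dold's theorem they are fibre homotopy equivalences.
\end{proof}

\subsection{Low dimensions and simply connected fibres}

Homotopic diffeomorphisms of a $3$-manifold need not be isotopic \cite{FW}.
For pages in $S^4$ this causes no difficulty.

\begin{lem}\label{l:three}
Let $F\subset S^4$ be a compact connected orientable smooth $3$-manifold
with non-empty boundary. If $\varphi\in\Diff(F)$ is pseudo-isotopic to the
identity, then it is isotopic to the identity relative to $\partial F$.
\end{lem}

\begin{proof}
Since $\varphi$ is homotopic to the identity relative to $\partial F$, it is
isotopic relative to $\partial F$ to a product of twists along $2$-spheres
\cite[\S2]{HWa}. Present $F$ as a punctured $3$-sphere to which punctured
irreducible manifolds and copies of $S^2\times[0,1]$ are attached. The
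twists along the attaching spheres commute, have order at most two, and
generate the group of all sphere twists \cite{Mc}. The product of the
twists along several of these spheres is the twist along a sphere enclosing
them. So we may assume that $\varphi$ is the twist along a single sphere
$\Sigma_0$.

Close up $F$ by gluing to each boundary component the connected sum of a
handlebody and a $3$-torus, and extend $\varphi$ by the identity. The
extension is pseudo-isotopic to the identity, so it fixes every spin
structure. A twist along a non-separating sphere does not, hence $\Sigma_0$
separates. By Hendriks' theorem (\cite{He}, see also \cite{BBP}), a
separating twist is homotopic to the identity only if one side of the
sphere is a punctured connected sum of copies of $S^1\times S^2$ and of
manifolds $P$ whose fundamental group is finite with cyclic Sylow
$2$-subgroup. This side has no $3$-torus summand, so it lies in $F$.

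Thus each such $P$ embeds in $S^4$ after puncturing, and so does
$P\#(-P)$, as the boundary of a product neighbourhood. The linking form
$\ell$ of $P\#(-P)$ is then hyperbolic, that is, $H_1$ is the direct sum of
two isotropic subgroups \cite{KK}. By Burnside's normal complement theorem,
the Sylow subgroup $\Z/2^j$ of $\pi_1P$ is isomorphic to the $2$-primary
part of $H_1(P)$. If $j\ge1$, a generator $x$ of this part has $\ell(x,x)$
of order $2^j$. But the hyperbolic splitting $x=x'+x''$ gives
$\ell(x,x)=2\ell(x',x'')$, of order at most $2^{j-1}$. Hence $\pi_1P$ has
odd order, and $P$ is a lens space by geometrisation.

Lens spaces and $S^1\times S^2$ have effective circle actions with fixed
points, and these actions undo the twist along the sphere around a
puncture. As $\varphi$ is a product of such twists, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:pos}]
By Theorem \ref{t:compare}, it suffices to deform
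$e\mapsto\partial\alpha(e)$ to the constant map $\id$. The fibre $F$ is
orientable. It has no closed component, since such a component would sweep
out a proper open and closed subset of $S_\e^{m-1}$.

In case (a), each $\partial\alpha(e)$ is homotopic, hence isotopic, to the
identity relative to $\partial F$. The identity component of the group of
diffeomorphisms fixing $\partial F$ is contractible: this is clear for
intervals, and is proved in \cite{Gr} for surfaces. Case (b) follows from
Lemma \ref{l:three}, applied to each component of $F$. In case (c) the
group $\cC(F)$ is connected, by Cerf's theorem \cite{Ce}.
\end{proof}

\section{Classes of real maps with inequivalent fibrations}

\subsection{Radial and polar homogeneous maps}\label{ss:polar}

Write $x=(z,w)\in\C\times\R^n=\R^m$. We consider mixed polynomials
\[
G_0(z,w)=z\,P(|z|^2,w)
\]
which are homogeneous of odd degree $d$ and have $\Sing G_0\subset\{0\}$.
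Let $S$ be the unit sphere and $K:=S\cap V$. Put $u:=x/r$, $\xi:=w/r$ and
$\theta:=\arg G_0$. The polar action, which rotates $z$, translates
$\theta$ and fixes $r$ and $\xi$. Hence $(r,\theta,\xi)$ identifies
$\R^m\m V$ with $(0,\infty)\times S^1\times F$, where $F$ now denotes the
open page
\[
F:=\{\xi\in\R^n \mid \|\xi\|<1,\ P(1-\|\xi\|^2,\xi)\ne0\}.
\]
In particular (ii) holds and the sphere fibration is trivial. We have
$|G_0|=r^ds_0(\xi)$, where $s_0$ is a bounded positive even function on
$F$. The antipodal map is $(r,\theta,\xi)\mapsto(r,\theta+\pi,\iota(\xi))$,
where $\iota(\xi):=-\xi$.

\subsection{Prescribing the monodromy of the tube}

\begin{thm}\label{t:real}
Let $G_0$ be as above and let $\varphi\in\Diff(F)$ be pseudo-isotopic to the
identity. There is a real polynomial $q$, positive on $\R^m\m\{0\}$, such
that $G:=qG_0$ has an isolated singularity at $0$, satisfies {\rm(i)} and
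{\rm(ii)}, has trivial sphere fibration, and has a tube fibration with
fibre $F$ and monodromy $(\iota\varphi\iota)\circ\varphi$.
\end{thm}

The use of polynomial approximation under antipodal symmetry goes back to
Looijenga \cite{Lo}. That symmetry is the reason why $\varphi$ appears
twice.

\begin{proof}
\emph{Step 1. A smooth model.}
There are a compact set $C\subset F$ and a diffeomorphism $\Phi$ of
$\R\times F$ such that $\Phi(v,\xi)=(v,\xi)$ if $v\le0$ or $\xi\notin C$,
and $\Phi(v,\xi)=(v,\varphi(\xi))$ if $v\ge1$. Let $h$ be the first
component of $\Phi$ and let $Y:=\Phi^*\partial_v$. Then $Yh=1$, and outside
$[0,1]\times C$ we have $h=v$ and $Y=\partial_v$. The trajectory of $Y$
which comes in along $\R\times\{\xi\}$ goes out along
$\R\times\{\varphi^{-1}(\xi)\}$.

Fix $c>\sup\log s_0$. The substitution
\[
v=\log\big((1+\sigma^2)s_0(\xi)\big)-c,\qquad \sigma>0,
\]
identifies $(0,\infty)\times F$ with an open subset of $\R\times F$
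containing $[0,\infty)\times F$. We view $h$ and $Y$ in the coordinates
$(\sigma,\xi)$, and we denote by $Z$ the compact set corresponding to
$[0,1]\times C$.

Let $\chi(\theta)$ be a smooth function supported in $|\theta|<\pi/2$ and
equal to $1$ for $|\theta|\le\pi/4$. On $\R\times S$, put
$\beta(\sigma,u):=\chi(\theta)(h-v)$ if $\sigma>0$ and $u\notin K$, and
$\beta:=0$ otherwise. This smooth function is supported in the compact set
$\cZ_+:=\{|\theta|\le\pi/2,\ (\sigma,\xi)\in Z\}$. Define
\[
Q_*(\sigma,u):=(1+\sigma^2)\exp\big(\beta(\sigma,u)+\beta(-\sigma,-u)\big),
\qquad \cZ:=\cZ_+\cup(-\cZ_+).
\]
Then $Q_*$ is even, it equals $1+\sigma^2$ outside $\cZ$, and
\begin{equation}\label{eq:model}
\log(Q_*s_0)=h+c\qquad\text{for }\sigma>0,\ |\theta|\le\pi/4 .
\end{equation}

\smallskip\noindent
\emph{Step 2. Approximation.}
We claim that there is a polynomial
$Q(\sigma,u)=\sum_{j=0}^\nu Q_j(u)\sigma^j$, with $\nu$ even, $Q_\nu$ a
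positive constant and $Q(-\sigma,-u)=Q(\sigma,u)$, such that
\begin{gather}
Q>0\ \text{ on }\R\times S,\qquad
\sigma\partial_\sigma Q\ge0\ \text{ on }(\R\times S)\m\cZ,\label{eq:Q}\\
|Y(\log Q-\log Q_*)|\le\tfrac14\ \text{ on }\cZ_+ .\label{eq:e1}
\end{gather}
Here and below $Y$ acts with $\theta$ fixed.

Choose $L\ge1$ with $\cZ\subset\{|\sigma|<L\}$. The function
$(Q_*-1)/\sigma^2$ equals $1$ outside $\cZ$, in particular near $\sigma=0$,
so it is smooth. Let $R$ be an even polynomial which is $C^1$-close to it
on $[-3L,3L]\times S$. Then $1+\sigma^2R$ satisfies \eqref{eq:e1} with the
bound $\frac18$. It satisfies \eqref{eq:Q} for $|\sigma|\le3L$, because
$\sigma\partial_\sigma(\sigma^2R)=\sigma^2(2R+\sigma\partial_\sigma R)$.
Put
\[
Q:=1+\sigma^2R+(\sigma/2L)^\nu ,\qquad \nu\text{ even}.
\]
The new term preserves the inequalities \eqref{eq:Q}, and it tends to $0$
in the $C^1$ sense on $|\sigma|\le L$ as $\nu\to\infty$. Let $l$ be the
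degree of $\sigma^2R$ in $\sigma$. For $|\sigma|\ge3L$, the new term and its
derivative by $\sigma\partial_\sigma$ are at least
$(3/2)^{\nu-l}|\sigma/2L|^l$, while the old terms and their derivatives are
bounded by a fixed multiple of $|\sigma|^l$. Any large $\nu$ proves the
claim.

\smallskip\noindent
\emph{Step 3. The polynomial $q$.}
The order of the following choices matters. Take a smooth positive even
function on the closed unit ball of $\R^n$ which equals $1/s_0$ near $C$.
Approximate it in the $C^1$ sense by an even polynomial $A$, positive on
this ball, so closely that $\lambda:=As_0$ satisfies
\begin{equation}\label{eq:e2}
\nu\,|Y\log\lambda|\le\tfrac14\ \text{ on }Z .
\end{equation}
The odd polynomial $\Theta(u):=A(\xi)\operatorname{Im}G_0(u)$ vanishes on
$K$ and equals $\lambda(\xi)\sin\theta$ on $S\m K$. The polynomials
$Q_j\Theta^{\nu-j}$ are even. Let $D>0$ be an even bound for their degrees.
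Finally choose an even integer $k>0$ so large that
\begin{equation}\label{eq:e3}
\tfrac{d+D}{k}\,|Y\log(\sigma\lambda)|\le\tfrac14\ \text{ on }Z .
\end{equation}
By these parities,
\[
q(x):=\sum_{j=0}^\nu r^{D+kj}\,(Q_j\Theta^{\nu-j})(x/r)
\]
is an even polynomial in $x$. Where $\Theta(u)=0$ it equals
$Q_\nu r^{D+k\nu}$. Elsewhere
\begin{equation}\label{eq:q}
q=r^D\,\Theta(u)^\nu\, Q(\sigma,u),\qquad\text{with }\sigma:=r^k/\Theta(u).
\end{equation}
So $q>0$ outside the origin, and $G=qG_0$ has the same zero locus and the
same argument $\theta$ as $G_0$. Thus (ii) holds and the sphere fibration
is trivial. Along the cone $V\m\{0\}$ the differential $dG=q\,dG_0$ is
onto, so (i) holds too. On every ray outside $V$, $|G|$ tends to $0$ as
$r\to0$ and to $\infty$ as $r\to\infty$.

\smallskip\noindent
\emph{Step 4. The singularity is isolated.}
Consider the horn
\[
H:=\{x\ne0\mid\Theta(u)\ne0,\ (\sigma,u)\in\cZ_+\}.
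\]
On $H$ we have $0<\theta\le\pi/2$ and $r^k=\sigma\lambda(\xi)\sin\theta$,
where $\sigma\lambda$ lies between two positive constants. Hence $H$ is
bounded, disjoint from $V$ and closed in $\R^m\m\{0\}$. Moreover $r\to0$ on
$H$ if and only if $\theta\to0$. By \eqref{eq:Q} and the formulas for $q$,
\begin{equation}\label{eq:euler}
r\partial_r\log|G|\ge d+D>0\qquad\text{outside }V\cup H\cup(-H).
\end{equation}

For fixed $\theta\in(0,\pi/4)$, the pair $(\sigma,\xi)$ identifies
$X_\theta$ with $(0,\infty)\times F$, and $H\cap X_\theta$ with $Z$. From
\eqref{eq:model} and \eqref{eq:q} we get, on $X_\theta$,
\[
\log|G|=\text{const}+h+(\log Q-\log Q_*)+\nu\log\lambda
+\tfrac{d+D}{k}\log(\sigma\lambda).
\]
Since $Yh=1$, the estimates \eqref{eq:e1}, \eqref{eq:e2} and \eqref{eq:e3}
give $Y\log|G|\ge\frac14$ on $H\cap X_\theta$.

On $U:=\{|\theta|<\pi/4\}\subset\R^m\m V$ define
\[
Y':=\frac{2k\sigma^2}{1+\sigma^2}\,Y\ \text{ for }\theta>0,\qquad
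Y':=r\partial_r\ \text{ for }\theta\le0 .
\]
Outside $H$ the first expression equals
$k\sigma\partial_\sigma=r\partial_r$. As $H\cap U$ is closed in $U$, the
field $Y'$ is smooth. It is tangent to the $X_\theta$ and satisfies
$Y'|G|>0$. By symmetry we have a similar field on $-U$. Near the origin $H$
is contained in $U$. Together with \eqref{eq:euler}, this shows that in a
small ball $|G|$ has no critical point on any $X_\theta$. So the
singularity is isolated.

\smallskip\noindent
\emph{Step 5. The monodromy.}
Let $\e$ be small. Choose $\theta_1\in(0,\pi/4)$ such that $r<\e$ on
$H\cap\{\theta\le\theta_1\}$. Let $\delta\ll\e$ be smaller than the minimum
of $|G|$ on the compact set $H\cap\{\theta\ge\theta_1\}$. We work with the
whole level set $T':=\{|G|=\delta\}\subset\R^m$.

The set $T'\cap\{r\ge\e\}$ avoids $\pm H$. By \eqref{eq:euler}, the part
$r\ge\e$ of a ray outside $V$ can cross the level $\delta$ only upwards. It
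does so exactly once if $|G(\e u)|\le\delta$, and never otherwise. Radial
projection thus identifies $T'\cap\{r\ge\e\}$, over $S^1$, with the collar
$S^{m-1}_\e\cap\{0<|G|\le\delta\}$ of \S\ref{ss:two}. So $T'$ is $T$ with a
fibrewise collar attached, and $\theta:T'\to S^1$ is equivalent to the tube
fibration.

For $\theta$ outside $(0,\theta_1)\cup(\pi,\pi+\theta_1)$, the fibre
$T'_\theta$ avoids $\pm H$. By the same argument it meets every ray of
$X_\theta$ once, transversally. So the coordinate $\xi$ trivialises $T'$
over $[\theta_1,\pi]$ and over $[\pi+\theta_1,2\pi]$.

Each trajectory of $Y'$ begins on a ray $\xi=\xi_{\rm in}$ and ends on a ray
$\xi=\xi_{\rm out}$, and $|G|$ increases along it from $0$ to $\infty$. It
therefore meets $T'$ once, transversally. The same is true for a large
sphere enclosing $H$. Hence $\xi_{\rm out}$ is a smooth trivialisation of
$T'$ over $|\theta|<\pi/4$. On $T'_0$ we have $\xi=\xi_{\rm out}$. In
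$X_{\theta_1}$ the trajectories cross $T'$ before they enter $H$, by the
choice of $\delta$. So on $T'_{\theta_1}$ we have
$\xi=\xi_{\rm in}=\varphi(\xi_{\rm out})$.

In the coordinate $\xi$, the transport from $0$ to $\theta_1$ is thus
$\varphi$. Since $G$ is odd, the transport from $\pi$ to $\pi+\theta_1$ is
$\iota\varphi\iota$. This gives the stated monodromy.
\end{proof}

\subsection{A quintic and a covering of its page}\label{ss:cover}

We need a page on which this monodromy cannot be undone, not even by an
isotopy with non-compact support. Let $n\ge4$ and
\begin{equation}\label{eq:quintic}
G_0(z,w):=z\,\big(\rho^2-16|z|^2(w_1+iw_2)^2\big).
\end{equation}
In the coordinate $\zeta:=w/|z|=\xi/\sqrt{1-\|\xi\|^2}$, the second factor
is $|z|^4$ times the product of the two functions
$1+\|\zeta\|^2\mp4(\zeta_1+i\zeta_2)$. These vanish transversally along the
disjoint round $(n-2)$-spheres
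\[
O_\pm:=\{\zeta_2=0,\ \|\zeta\mp2e_1\|^2=3\}\subset\{\pm\zeta_1>0\}.
\]
Along $z=0$ we have $dG_0=\|w\|^4dz$. Outside $V$, the differential maps the
radial and polar vector fields to $5G_0$ and $iG_0$. So
$\Sing G_0=\{0\}$, and \S\ref{ss:polar} applies with
\[
F=\R^n\m(O_+\cup O_-),\qquad\iota(\zeta)=-\zeta .
\]

Put $\cH:=S^1\times S^{n-1}$ and $\Sigma:=\{1\}\times S^{n-1}$, and let
$N_0:=S^1\times D^{n-1}\subset\cH$ be the product of $S^1$ with a
hemisphere. We shall detect the monodromy in a compactified covering with
cyclic fundamental group. This idea comes from the work of Farrell and
Jones on hyperbolic manifolds \cite{FJ}, see also \cite{BG2}.

\begin{lem}\label{l:cover}
There are a covering $\hat F\to F$ and an embedding $N_0\to F$, with image
$N$ disjoint from $\iota(N)$, such that:
\begin{enumerate}
\item[(a)] $\hat F=\cH\m\Lambda$, where $\Lambda$ is compact, totally
disconnected and disjoint from $\Sigma$. The covering has no non-trivial
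deck transformation.
\item[(b)] The preimage of $N\cup\iota(N)$ has exactly one compact component
$\hat N$. It maps diffeomorphically onto $N$, and the resulting embedding
$N_0\to\cH$ is isotopic to the inclusion. The other components are copies
of $\R\times D^{n-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
On $S^n=\R^n\cup\{\infty\}$, let $a$ be the translation by $4e_1$, and let
$b$ be its conjugate by the inversion in the unit sphere. On the circle
$\R e_1\cup\{\infty\}$ they act by $t\mapsto t+4$ and $t\mapsto t/(4t+1)$.
By Klein's combination theorem \cite{Ma}, the group
$\Gamma=\langle a,b\rangle$ is discrete and free on $a,b$. Its limit set is
a Cantor subset of this circle, and its domain of discontinuity $\Omega$ is
simply connected. The quotient $\Omega/\Gamma$ is the double of the
complement of a ball in $\R^n/\langle a\rangle\cong S^1\times\R^{n-1}$.

The reflection in $\{\zeta_1=0\}$ presents $F\cup\{\infty\}$ as the double
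of the complement of a ball in $S^n\m O_+\cong S^1\times\R^{n-1}$. We may
therefore identify $F\cup\{\infty\}$ with $\Omega/\Gamma$. Then
$\pi_1F=\Gamma$, and $a,b$ are meridians of $O_+,O_-$.

Let $g:=a^2b$, and let $\hat F$ be the covering of $F$ associated with
$\langle g\rangle$. The matrix of $g$ has trace $34$, so $g$ is conjugate to
a dilation, and $(S^n\m\operatorname{Fix}g)/\langle g\rangle\cong\cH$. The
manifold $\hat F$ is open in this quotient. Its complement $\Lambda$
consists of the image of the limit set and of the countably many points
over $\infty$, so it is totally disconnected. By Baire's theorem, some
round sphere around the centre of the dilation avoids both sets, and we
take its image as $\Sigma$. As $g$ belongs to a basis of $\Gamma$,
\begin{equation}\label{eq:mal}
\gamma\langle g\rangle\gamma^{-1}\cap\langle g\rangle=\{1\}
\qquad\text{for all }\gamma\in\Gamma\m\langle g\rangle .
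\end{equation}
In particular $\langle g\rangle$ is its own normaliser. This proves (a).

By general position, $g$ is represented by a simple closed curve in $F$
which is disjoint from its image under $\iota$. Let $N$ be a thin tubular
neighbourhood of this curve. By \eqref{eq:mal}, exactly one component over
$N$ is compact, and it has degree one. The class of $g$ in $H_1(F)=\Z^2$ is
$(2,1)$, and $\iota$ maps it to $(\pm1,\pm2)$. These classes are
independent, so no component over $\iota(N)$ is compact. The core of
$\hat N$ generates $\pi_1\cH$. Since $n\ge4$, it is isotopic to the core of
$N_0$, and a suitable orientation and framing give (b).
\end{proof}

\subsection{Pseudo-isotopies of a solid torus}

The next statement collects known results. For a diffeomorphism $\varphi$
supported in the interior of $N_0$, let $\bar\varphi$ be its extension to
$\cH$ by the identity.

\begin{pro}\label{p:input}
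For every $n\ge4$ there is a diffeomorphism $\varphi$ of $N_0$,
pseudo-isotopic to the identity, such that:
\begin{enumerate}
\item[(a)] if $n\ge5$, then $\bar\varphi$ is not topologically isotopic to
the identity;
\item[(b)] if $n=4$, then $\varphi$ is supported in a compact simply
connected submanifold $B$ of the interior of $N_0$, and
$\bar\varphi|_\Sigma$ is not smoothly isotopic to the inclusion of
$\Sigma$.
\end{enumerate}
\end{pro}

\begin{proof}
(a). We follow the argument given for tori in \cite{Ha}. Let $\cA$ be the
group of components of the stable space of topological pseudo-isotopies of
$\cH$. We have $\pi_1\cH=\Z$ and $\pi_2\cH=0$. The theorem of Hatcher and
Wagoner \cite{HW} and the comparison of the smooth and topological groups
\cite{BL} give
\[
\cA\cong\Z_2[t,t^{-1}]/\Z_2 ,
\]
see \cite[\S3]{Ha}. The Hatcher--Wagoner invariants are natural for the
inclusion $N_0\subset\cH$, and they are realised in all dimensions $\ge5$.
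Hence every element of $\cA$ comes from a smooth pseudo-isotopy of $N_0$.

Let $\cG$ be the group of isotopy classes of homeomorphisms of
$\cH\times[0,1]$ which fix the boundary, and let $j:\cG\to\cA$ be the
obvious homomorphism. If the end of a pseudo-isotopy of $\cH$ is
topologically isotopic to the identity, then its class lies in $j(\cG)$. So
it suffices to show that $j$ is not onto.

Let $\cG_0\subset\cG$ consist of the classes which are pseudo-isotopic to
the identity. Then $j(\cG_0)\subset(1+\tau)\cA$, where $\tau$ is the
involution which turns pseudo-isotopies upside down \cite[\S2]{Ha}. The
quotient $\cG/\cG_0$ is the fundamental group of the block homeomorphism
group of $\cH$. It lies in an exact sequence between the structure group of
$\cH\times D^2$ relative to the boundary and $\pi_1$ of the space of
self-homotopy equivalences of $\cH$. Both are finitely generated abelian
groups, the first one by the surgery exact sequence for the group $\Z$
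\cite{Wa}. So $\cG/\cG_0$ is finitely generated.

On the other hand $(1+\tau)^2=0$, so $\cA/(1+\tau)\cA$ surjects onto
$(1+\tau)\cA$. As $\cA$ is infinite dimensional over $\Z_2$, so is
$\cA/(1+\tau)\cA$. Therefore $j$ is not onto.

(b). Budney and Gabai \cite{BG1} construct non-separating $3$-spheres in
$S^1\times S^3$ which are not isotopic to $\Sigma$. They are images of
$\Sigma$ under barbell diffeomorphisms. Such a diffeomorphism is supported
in a copy $B\subset N_0$ of $(S^2\times D^2)\natural(S^2\times D^2)$, and in
their examples the two core spheres are unknotted. By
\cite[Proposition 2.6]{BG2}, a barbell diffeomorphism is pseudo-isotopic to
the identity as soon as one core sphere bounds a smooth ball in
$N_0\times[0,1]$.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}

Let $n=m-2$ and let $G_0$ be the quintic \eqref{eq:quintic}. We transplant
the diffeomorphism $\varphi$ of Proposition \ref{p:input} to $N\subset F$,
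extend it by the identity, and apply Theorem \ref{t:real}. It remains to
show that $\mu:=(\iota\varphi\iota)\circ\varphi$ is not isotopic to the
identity of $F$, topologically if $n\ge5$ and smoothly if $n=4$.

Suppose that it is. Let $\hat\mu$ be the lift of $\mu$ to $\hat F$ which is
the identity outside the preimage of $N\cup\iota(N)$. The isotopy lifts to
an isotopy from $\hat\mu$ to a deck transformation, that is, to the
identity. Let $\hat\varphi$ be the diffeomorphism of $\cH$ which equals
$\hat\mu$ on $\hat N$ and the identity elsewhere. By Lemma
\ref{l:cover}(b), it is smoothly isotopic to $\bar\varphi$.

\smallskip\noindent
\emph{The case $n\ge5$.}
Adding its two ends to a non-compact component $\R\times D^{n-1}$ gives an
$n$-ball, and $\hat\mu$ induces a homeomorphism of this ball which fixes
the boundary. We apply the Alexander trick in all these components at once.
They form a locally finite disjoint family of closed subsets of $\hat F$,
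so we obtain an isotopy of $\hat F$ from $\hat\mu$ to $\hat\varphi$. Hence
there is an isotopy $f_t$ of $\hat F=\cH\m\Lambda$ with $f_0=\id$ and
$f_1=\hat\varphi$.

Extend $f_t$ by the identity on $\Lambda$. We check that the extension is
continuous on $\cH\times[0,1]$. A point of $\Lambda$ has arbitrarily small
open neighbourhoods $O$ with $\partial O\cap\Lambda=\emptyset$. The set
$O':=\bigcup_tf_t^{-1}(\partial O)$ is a compact subset of $\hat F$, so
$O\m O'$ is again a neighbourhood of the point. For $y\in O\m O'$, the path
$f_t(y)$ starts in $O$ and never meets $\partial O$, so it stays in $O$.
This proves continuity. Each extended $f_t$ is a continuous bijection of a
compact manifold, hence a homeomorphism. Thus $\bar\varphi$ is
topologically isotopic to the identity, contrary to Proposition
\ref{p:input}(a).

\smallskip\noindent
\emph{The case $n=4$.}
Since $B$ is simply connected, $\hat\mu$ is supported in a locally finite
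disjoint union of copies of $B$. One of them lies in $\hat N$. Each of the
others lies in a component $\R\times D^3$, hence in a smooth $4$-ball of
$\cH$. Only finitely many of them meet $\Sigma$. Therefore
\[
\hat\mu|_\Sigma=(\psi_1\circ\dots\circ\psi_l\circ\hat\varphi)|_\Sigma ,
\]
where each $\psi_i\in\Diff(\cH)$ is supported in a ball. By shrinking and
moving these balls, we isotope the $\psi_i$ until their supports avoid
$\hat\varphi(\Sigma)$. So $\hat\varphi|_\Sigma$ is smoothly isotopic in
$\cH$ to $\hat\mu|_\Sigma$, and hence to the inclusion. This contradicts
Proposition \ref{p:input}(b). \qed

\begin{rem}
For $p\ge3$ and $m-p\ge3$, Theorem \ref{t:compare} shows that the two
fibrations are equivalent whenever $\pi_{p-2}\cC(F)=0$. We do not decide for
which of these pairs $(m,p)$ inequivalent fibrations occur. We also leave
open whether the example with $m=6$ is topologically non-trivial.
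\end{rem}

\end{document}
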